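\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\II}{\mathcal I}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator*{\slim}{s\text{-}lim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
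\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Wave operators with several solenoids and polygons]{$L^p$ bounds for wave operators with several solenoids and polygonal obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25, 35Q40, 42B15, 47A40, 58J50}
\keywords{Wave operators, multipole Aharonov--Bohm Hamiltonian, polygonal obstacles, multiple diffraction, spectral transference}

\begin{abstract}
We prove that the M\o ller wave operators of the planar Aharonov--Bohm Hamiltonian with any finite number of solenoids are isomorphisms of $L^p$ for all $1<p<\infty$. Positions and fluxes are arbitrary. The same holds outside a nontrapping polygonal obstacle, with Dirichlet or Neumann conditions, and more generally on nontrapping flat surfaces with conical points and ends. The planar operators therefore have exactly the $L^p\to L^q$ spectral multipliers of the free Laplacian, for $1<p,q<\infty$.

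The conclusion is false outside a disc, and outside polygons with two facing parallel edges. For one solenoid of nonintegral flux we also show that the weak $(1,1)$, $H^1\to L^1$ and $L^\infty\to\mathrm{BMO}$ bounds fail. This answers a question of D'Ancona, Gao and Zhang.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K\subset\R^2$ be a finite, possibly empty, union of disjoint closed simple polygons, and let $\Omega=\R^2\setminus K$. This paper concerns the multipole Aharonov--Bohm Hamiltonian
\begin{equation}\label{eq:H}
 H=(-i\nabla+\mathbf A)^2,\qquad
 \mathbf A(x)=\sum_j\alpha_j\frac{(x-x_j)^\perp}{|x-x_j|^2},
\end{equation}
on $L^2(\Omega)$. The sum is finite and may be empty, $\alpha_j\in\R$, $x_j\notin\partial K$, and $\perp$ is rotation by $\pi/2$. We take the Friedrichs realization at the poles, and either the Dirichlet or the magnetic Neumann condition on $\partial K$.

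Our main aim is to show that the wave operators
\begin{equation}\label{eq:W}
 W_\pm=\slim_{t\to\pm\infty}e^{itH}\ind_\Omega e^{it\Delta}
\end{equation}
identify $L^p(\R^2)$ with $L^p(\Omega)$. A second aim is to locate the limits of such a statement, both in the exponent and in the geometry.

Bounds of this kind go back to Yajima \cite{Y95,Y99}, who treated short range electric potentials. They carry all $L^p\to L^q$ estimates for functions of $-\Delta$ over to $H$ at once. Point interactions with several centres were treated in \cite{DMSY,CMY}, where the resolvent is a finite rank perturbation of the free one. For scaling critical perturbations, the results known to us have a single centre and use separation of variables. Miao--Su--Zheng \cite{MSZ} and Fanelli--Su--Wang--Zhang--Zheng \cite{FSWZZ} bounded spectral intertwiners. D'Ancona--Gao--Zhang \cite{DGZ}, whose work is our starting point, bounded the wave operators themselves. In particular they proved that \eqref{eq:W} is bounded on $L^p$ exactly for $1<p<\infty$ when $K=\emptyset$ and there is one pole of nonzero flux.

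With two poles or corners there is no rotation or dilation symmetry, and waves are diffracted back and forth indefinitely. Moreover, each pole changes the waves at leading order at every energy. For $K=\emptyset$, \v S\v tov\'\i\v cek \cite{Sto} wrote the Green function as an infinite series, Correggi--Fermi \cite{CF} developed the $L^2$ scattering theory, and Christiansen--Datchev--Yang \cite{CDY} expanded the resolvent at low energy. Yang--Zhang \cite{YZ} recently obtained Strichartz estimates when no three poles are collinear. For $\mathbf A=0$ and nontrapping $K$ with no three corners on one trajectory, Baskin--Wunsch \cite{BW} proved high energy resolvent bounds, from which Baskin--Marzuola--Wunsch \cite{BMW} derived Strichartz estimates. These estimates concern $L^2$ data. We know of no earlier $L^p$ bound, $p\ne2$, for \eqref{eq:W} with several solenoids or with an obstacle.

As in \cite{BW,BMW}, we call $K$ \emph{nontrapping} if the billiard trajectories in $\overline\Omega$ that stay in a given ball have bounded length. A trajectory that hits a corner may be continued as the limit of those passing on either side. The empty set is nontrapping. So is every star shaped polygon, since $x\cdot\dot x$ grows at unit rate and does not decrease at reflections.

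\begin{theorem}[Solenoids and polygons]\label{thm:main}
Let $K$ be nontrapping, and let the poles and fluxes in \eqref{eq:H} be arbitrary. Then $W_\pm:L^2(\R^2)\to L^2(\Omega)$ exist and are unitary. For every $1<p<\infty$ they extend to isomorphisms $L^p(\R^2)\to L^p(\Omega)$, with inverses $W_\pm^*$.
\end{theorem}

Any number of poles and corners may be collinear, the total flux may be an integer, and nothing is assumed at zero energy. We deduce the theorem from a statement on flat surfaces, whose terms are defined in Section~\ref{ss:notation}.

\begin{theorem}[Flat conic surfaces]\label{thm:surface}
Let $X$ be a nontrapping flat conic surface with a flat Hermitian line bundle. Let $H$ be its Laplacian, and $H_\infty$ that of the union $C_\infty$ of its cones at infinity. Then
\[
 W_\pm(H,H_\infty)=\slim_{t\to\pm\infty}e^{itH}\ind_{\{r>1\}}e^{-itH_\infty}
\]
exist and are unitary from $L^2(C_\infty)$ onto $L^2(X)$. These operators and their adjoints are bounded in $L^p$ for every $1<p<\infty$.
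\end{theorem}

The next result shows that neither the restriction on $p$ nor the geometric hypotheses can be dropped. Part (i) settles, for nonintegral flux, the question raised in \cite[Remark~6.5]{DGZ}.

\begin{theorem}[Obstructions]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(i)] Let $K=\emptyset$ and let there be one pole, of flux $\alpha\notin\Z$. Then none of $W_\pm,W_\pm^*$ is of weak type $(1,1)$, bounded from the Hardy space $H^1$ to $L^1$, or bounded from $L^\infty$ to $\mathrm{BMO}$.
\item[(ii)] For the Dirichlet Laplacian outside a disc, $W_\pm$ is unbounded on $L^p$ for every $1\le p<2$.
\item[(iii)] Suppose that $\Omega$ contains an open rectangle with two opposite sides on $\partial K$. For the Dirichlet Laplacian in $\Omega$, $W_\pm$ is unbounded on $L^p$ for every $2<p<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
We do not treat electric potentials, which \cite{DGZ} allows at a single centre. We also do not claim that every kind of trapping destroys the bounds.
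\end{remark}

\subsection{Organization of the proof}
Section~\ref{sec:prelim} constructs the generalized eigenfunctions. In Section~\ref{sec:cone} we write a wave near one vertex as a free wave. The passage between the two uses only isometries, Mikhlin multipliers and angular Riesz projections, all bounded on $L^p$. Section~\ref{sec:high} matches these local descriptions and obtains a finite linear system $\mathbf g=M(\la)\mathbf g+\text{source}$ for the local amplitudes at frequency $\la$. The main point is that a fixed power of $M(\la)$ tends to zero in $L^2$ operator norm as $\la\to\infty$. No rate is needed: interpolation makes this power small on every $L^p$, and the multiple scattering series then converges there. Low energies are handled by scaling in Section~\ref{sec:low}. Theorems~\ref{thm:main} and~\ref{thm:surface} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:appl} gives applications.

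That repeated diffraction weakens a wave is the mechanism of \cite{BW}. Our qualitative version of it is in the spirit of the defect measure argument of Duyckaerts \cite{Duy} for multipolar potentials. It avoids describing successive diffractions at collinear vertices, for which see \cite{FHH}.

\section{Spectral preliminaries and outgoing solutions}\label{sec:prelim}

\subsection{Notation}\label{ss:notation}
A \emph{link} is a pair $Y=(\ell,\alpha)$ with $\ell>0$ and $\alpha\in\R$. The space $L^2(Y)$ consists of functions on $\R$ with $g(\theta+\ell)=e^{2\pi i\alpha}g(\theta)$, normed over one period. It has the orthonormal basis
\[
 e_\mu=\ell^{-1/2}e^{i\mu\theta},\qquad \mu\in\tfrac{2\pi}\ell(\Z+\alpha),
\]
and we write $g=\sum g_\mu e_\mu$. Put $D=-i\partial_\theta$, $\Pi_+=\ind_{\{D\ge0\}}$ and $\Pi_-=I-\Pi_+$. A compactly supported function $g$ on $\R$ is regarded as an element of $L^2(Y)$ through $\sum_k e^{-2\pi i\alpha k}g(\cdot+k\ell)$.

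The cone $C_Y=\{r\ge0,\ \theta\in\R/\ell\Z\}$ has metric $dr^2+r^2d\theta^2$. It carries the flat line bundle whose sections have the above quasiperiodicity in $\theta$. The link of the plane is $\T=(2\pi,0)$, and $\hat\theta=(\cos\theta,\sin\theta)$. Finite disjoint unions of links are handled by direct sums.

A \emph{flat conic surface} is a connected surface $X$ with a flat metric and a flat Hermitian line bundle, both defined off a finite set of \emph{vertices}, such that:
\begin{itemize}
\item each point is the tip of a neighbourhood isomorphic to a set $\{r<\rho\}$ in some cone;
\item the complement of a compact set is isomorphic to $\{r>\rho_0\}$ in $C_\infty=C_{Y_\infty}$, where $Y_\infty$ is a nonempty finite union of links.
\end{itemize}
After a dilation we assume $\rho_0<1$, and we set $X_R=X\setminus\{r>R\}$. A \emph{geometric geodesic} is straight away from the vertices, and if it reaches a vertex along $\theta=\omega$ it leaves along $\theta=\omega+\pi$ or $\theta=\omega-\pi$. We call $X$ \emph{nontrapping} if the geometric geodesics contained in any given compact set have bounded length.

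The operator $H$ is defined by the form $\int_X|\nabla u|^2$ on all $L^2$ sections of finite energy. Points have zero capacity, so this is the Friedrichs Laplacian. Local solutions of $(H-\la^2)u=F$ are always weak solutions of locally finite energy, also near the vertices. We write $\jb\mu=(1+\mu^2)^{1/2}$.

\subsection{Bessel functions}
For $\mu\in\R$ and $z>0$ put
\[
 j_\mu(z)=e^{-i\pi|\mu|/2}J_{|\mu|}(z),\qquad
 h_\mu(z)=\tfrac12e^{i\pi\mu+i\pi|\mu|/2}H^{(1)}_{|\mu|}(z).
\]
With $\Phi(\sigma)=-z\cos\sigma+\mu\sigma$, the Schl\"afli--Sommerfeld integrals \cite[10.9.17--18]{NIST} become
\begin{equation}\label{eq:somm}
 j_\mu(z)=\frac1{2\pi}\int_{-3\pi/2+i\infty}^{\pi/2+i\infty}e^{i\Phi}d\sigma\quad(\mu\ge0),\qquad
 h_\mu(z)=\frac1{2\pi}\int_{\pi/2+i\infty}^{3\pi/2-i\infty}e^{i\Phi}d\sigma.
\end{equation}
The bound $|J_\nu(z)|\le\min\{1,(z/2)^\nu/\Gamma(\nu+1)\}$, the recurrence relations and the Debye asymptotics \cite[\S\S10.6, 10.14, 10.19]{NIST} give
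\begin{gather}
 |(z\partial_z)^kj_\mu(z)|\le C_{k,N}(1+z)^{k+N}\jb\mu^{-N},\label{eq:jup}\\
 \int_0^z|j_\mu(s)|^2s\,ds\ge cz\qquad\text{if }z\ge\max\{1,2|\mu|\}.\label{eq:jlow}
\end{gather}
By Nicholson's formula \cite[10.9.30]{NIST}, $|h_\mu(z)|$ decreases in $z$ and increases in $|\mu|$. Together with the recurrence relations and Bessel's equation, this yields
\begin{equation}\label{eq:h}
 |h_\mu(z)|\ge cz^{-1/2},\qquad |(z\partial_z)^kh_\mu(z)|\le C_k(z+|\mu|)^k|h_\mu(z)|\qquad(z\ge1).
\end{equation}
Finally,
\begin{equation}\label{eq:tunnel}
 \max\Bigl\{\Bigl|\frac{j_\mu(z)}{j_\mu(z')}\Bigr|,\Bigl|\frac{h_\mu(z')}{h_\mu(z)}\Bigr|\Bigr\}\le2\Bigl(\frac z{z'}\Bigr)^{|\mu|/2},\qquad 0<z<z'\le\tfrac34|\mu|.
\end{equation}
Indeed, in this range $|j_\mu|$ increases, $|h_\mu|$ decreases, and both satisfy $(z\partial_z)^2w\ge\frac14\mu^2w$. Comparison with a hyperbolic cosine in $\log z$ gives \eqref{eq:tunnel}.

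\subsection{Generalized eigenfunctions}
On $C_Y$ define the regular and outgoing waves
\[
 \PP_Y(\la)g=\sum g_\mu j_\mu(\la r)e_\mu(\theta),\qquad
 \OO(\la)f=\sum f_\mu h_\mu(\la r)e_\mu(\theta).
\]
We abbreviate $\PP_\infty=\PP_{Y_\infty}$ and $\EE=\PP_\T$, so that
\[
 \EE(\la)g(x)=\frac1{2\pi}\int_\T e^{-i\la x\cdot\hat\omega}g(\omega)\,d\omega.
\]
Let $\mathcal H_Y=L^2(\R_+,\la\,d\la;L^2(Y))$. For a family $B(\la)$ mapping $L^2(Y)$ to sections, put
\[
 \II[B]G=\int_0^\infty B(\la)G(\la)\,\la\,d\la.
\]
Since Hankel transforms are unitary, $\WW_Y=\II[\PP_Y]$ is unitary from $\mathcal H_Y$ onto $L^2(C_Y)$. It turns $\la^2$ into the Laplacian. In polar coordinates, $\WW_\T$ is the Fourier transform $\FF$.

A section on $X$ is \emph{outgoing} if it equals some $\OO(\la)f$ for large $r$.

\begin{lemma}\label{lem:out}
For $\la>0$ and compactly supported $F\in L^2$, the equation $(H-\la^2)u=F$ has a unique outgoing solution $R(\la)F$. The operator $R(\la):L^2_{\rm comp}\to H^1_{\rm loc}$ is smooth in $\la$. It is the limit of $(H-\la^2-i\varepsilon)^{-1}$ as $\varepsilon\downarrow0$, locally uniformly in $\la$.
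\end{lemma}

\begin{proof}
Take $\rho$ with $\supp F\subset X_\rho$. The outgoing condition is equivalent to $\partial_ru=\mathsf N(\la)u$ on $r=\rho$, where $\mathsf N(\la)$ multiplies $e_\mu$ by $\la h_\mu'(\la\rho)/h_\mu(\la\rho)$. For large $\nu$ we have $H^{(1)}_\nu(z)\sim(i\pi)^{-1}\Gamma(\nu)(2/z)^\nu$, locally uniformly in $\Re z>0$. Hence $\mathsf N(\la):H^{1/2}\to H^{-1/2}$ is holomorphic near $\la>0$.

For real $\la$, monotonicity of $|h_\mu|$ gives $\Re\mathsf N\le0$. The boundary problem on $H^1(X_\rho)$ is thus coercive up to a compact term. The Wronskian gives $\Im\mathsf N>0$, so by Green's formula a homogeneous solution vanishes for $r\ge\rho$, and then everywhere by analyticity. The problem is therefore invertible, with inverse holomorphic near $\la>0$. For $\Im\la>0$ the $L^2$ solution satisfies the same boundary condition, which proves the last claim.
\end{proof}

Fix a smooth $\chi(r)$ that vanishes near $X_1$ and equals $1$ near $\{r\ge2\}$. Set
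\[
 \PP(\la)=\chi\PP_\infty(\la)-R(\la)[H,\chi]\PP_\infty(\la).
\]
Thus $\PP(\la)g$ is the unique solution of $(H-\la^2)u=0$ of the form
\begin{equation}\label{eq:T}
 \PP(\la)g=\PP_\infty(\la)g+\OO(\la)T(\la)g\qquad(r\ge2),
\end{equation}
and this defines $T(\la)$.

\begin{lemma}\label{lem:stone}
If $F\in L^2$ has compact support, then $\int_0^\infty\|\PP(\la)^*F\|^2\la\,d\la=\|F\|_2^2$.
\end{lemma}

\begin{proof}
Let $v=(H-\la^2+i0)^{-1}F$, which exists by Lemma~\ref{lem:out} for the conjugate bundle. For large $r$ we have $v=\sum d_\mu k_\mu(\la r)e_\mu$, where $k_\mu=\frac12e^{-i\pi|\mu|/2}H^{(2)}_{|\mu|}$. Now $j_\mu-k_\mu$ and $h_\mu$ are multiples of $\bar k_\mu$, and $z(k_\mu\bar k_\mu'-\bar k_\mu k_\mu')=i/\pi$. Green's formula gives
\[
 \jb{F,\PP(\la)g}=\tfrac i\pi\jb{d,g},\qquad 2\pi\Im\jb{F,v}=\|d\|^2.
\]
By Stone's formula, the spectral measure of $F$ for $\sqrt H$ on $(0,\infty)$ is
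$\frac2\pi\Im\jb{F,v}\la\,d\la=\|\PP(\la)^*F\|^2\la\,d\la$. Also $\ker H=0$, since a parallel section has constant modulus.
\end{proof}

\section{The \texorpdfstring{$L^p$}{Lp} calculus on a cone}\label{sec:cone}

\subsection{Admissible families}
For each link choose finitely many real $\psi_i\in C_c^\infty(\R)$, supported in intervals of length less than $\min\{\ell,1\}$, with $\sum_{i,k}\psi_i(\cdot+k\ell)^2=1$. Then $\JJ_YG=(\FF(\psi_iG))_i$ maps $\mathcal H_Y$ isometrically into a finite sum of copies of $L^2(\R^2)$. Define
\[
 \|B\|_p=\|\JJ_{Y'}B\JJ_Y^*\|_{L^p\to L^p}\qquad\text{or}\qquad
 \|B\|_p=\|\II[B]\JJ_Y^*\|_{L^p\to L^p(\Gamma)},
\]
according as $B(\la)$ maps $L^2(Y)$ to $L^2(Y')$ or to sections over a set $\Gamma$. The norms are computed on functions in $L^2\cap L^p$ whose Fourier transform has compact support in $\R^2\setminus\{0\}$. Since $\JJ_Y^*\JJ_Y=I$, we have $\|B_1B_2\|_p\le\|B_1\|_p\|B_2\|_p$. In the first case, $\|B\|_2\le\sup_\la\|B(\la)\|$.

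We call $B$ \emph{admissible} if $\|B\|_p<\infty$ for all $1<p<\infty$. By Mikhlin's theorem $\EE$ is admissible, and our task is to prove that $\PP$ is. The harmonic analysis used here can be found in \cite{Gra}.

Fix a smooth $\eta$ with $\eta=0$ on $(0,1]$ and $\eta=1$ on $[2,\infty)$, and put $\eta_\Lambda(\la)=\eta(\la/\Lambda)$.

\begin{lemma}\label{lem:adm}
The following families are admissible.
\begin{enumerate}
\item[(a)] Multiplication by $\eta_\Lambda$, uniformly in $\Lambda$, and the maps $g\mapsto\psi(\omega)e^{i\la y\cdot\hat\omega}g(\omega_0\pm\omega)$ between any two links, where $\psi\in C_c^\infty(\R)$ and $y\in\R^2$.
\item[(b)] Integral operators whose kernels $k(\la,\omega,\omega')$ stay bounded under repeated application of $\la\partial_\la,\partial_\omega,\partial_{\omega'}$.
\item[(c)] $\Pi_\pm$, and $\eta(\la)\zeta(D/\la)$ for $\zeta\in C_c^\infty(\R)$.
\end{enumerate}
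\end{lemma}

\begin{proof}
In (a), each entry of $\JJ_{Y'}B\JJ_Y^*$ is a finite sum of Mikhlin multipliers composed with isometries of the plane.

In (b), after inserting the cutoffs we may assume that both links are $\T$. The operator is $\int k(\la,\omega,\omega-t)G(\la,\omega-t)\,dt$, an average of Mikhlin multipliers composed with rotations. This device is taken from \cite[Lemma~5.2]{DGZ}.

In (c), the kernels are as in (b) away from the diagonal. Near it they agree, up to a kernel as in (b), with the convolution kernels of the same multipliers on $\R$. For $\Pi_\pm$ this follows by summing a geometric series, and for $\zeta(D/\la)$ by Poisson summation. By (a) and (b) we may therefore take $Y=\T$, where $D$ commutes with $\FF$. For $\Pi_\pm$ we now apply M.~Riesz's theorem on each circle.

Next choose $\beta\in C_c^\infty(\frac12,2)$ with $\sum_k\beta(2^{-k}\la)^2=1$. Expand $\beta(s)\zeta(b/s)=\sum_n\zeta_n(b)e^{ins}$ for $0<s<2\pi$. The $\zeta_n$ decrease rapidly in $C_c^\infty$, and with $\beta_n(s)=e^{ins}\beta(s)$,
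\[
 \FF\zeta(D/\la)\FF^{-1}f=\sum_n\sum_k\zeta_n(2^{-k}D)\beta_n(2^{-k}|\nabla|)f.
\]
The $k$th term has frequencies of size $2^k$. The operator $\zeta_n(2^{-k}D)$ is dominated by $C_N\jb n^{-N}$ times the maximal function in $\theta$. The Littlewood--Paley inequalities, whose constants grow polynomially in $n$, and the Fefferman--Stein inequality on each circle bound the sum.
\end{proof}

A family with values in sections over $\Gamma$ is \emph{residual} if, for all $k,N$ and $1\le q<\infty$,
\[
 \|(\la\partial_\la)^kB(\la)e_\mu\|_{L^q(\Gamma)}\le C_{k,N,q}\,\la^{-2/q}\jb\mu^{-N}.
\]

\begin{lemma}\label{lem:res}
Residual families are admissible.
\end{lemma}

\begin{proof}
Each component of $\II[B]\JJ_Y^*$ has the form $f\mapsto\int a(\xi)\FF^{-1}f(\xi)\,d\xi$, where
\[
 a(\la\hat\omega)=\psi_i(\omega)\sum_\mu\overline{e_\mu(\omega)}B(\la)e_\mu,\qquad
 \|\partial^\beta a(\xi)\|_{L^q(\Gamma)}\le C|\xi|^{-|\beta|-2/q}.
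\]
Its dyadic piece $B_k$ at $|\xi|\simeq2^k$ has an $L^q$ valued kernel of norm at most $C2^{2k-2k/q}(1+2^k|y|)^{-3}$. Hence $\|B_kf\|_q\le C2^{2k(1/p-1/q)}\|f\|_p$.

We sum as in Bourgain's interpolation argument. Let $\|f\|_p=1$, and given $t>0$ choose $k_0$ with $2^{2k_0/p}\simeq t$. Chebyshev's inequality, with $q=2p$ for $\sum_{k\le k_0}$ and $q=1$ for $\sum_{k>k_0}$, gives $|\{|\sum B_kf|>t\}|\le Ct^{-p}$. This holds for all $1<p<\infty$, so Marcinkiewicz interpolation applies.
\end{proof}

\subsection{Reduction to free waves}
A \emph{sector} of $C_Y$ is a set $\Gamma=\{r>0,\ |\theta-\theta_0|<\min(\frac\pi{12},\frac\ell2)\}$, identified with a planar sector by $x=r\hat\theta$. Fix
\begin{align*}
 \kappa&\in C_c^\infty(-\tfrac{7\pi}4,\tfrac{3\pi}4),&\kappa&=1\text{ on }[-\tfrac{5\pi}4,\tfrac\pi4],\\
 \kappa_0&\in C_c^\infty(\tfrac{5\pi}{12},\tfrac{19\pi}{12}),&\kappa_0&=1\text{ on }[\tfrac{7\pi}{12},\tfrac{17\pi}{12}].
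\end{align*}
Define admissible maps $L^2(Y)\to L^2(\T)$ by
\[
 U_\Gamma g=\kappa(\omega-\theta_0)\Pi_+g+\kappa(\theta_0-\omega)\Pi_-g,\qquad
 V_\Gamma f=\kappa_0(\omega-\theta_0)f.
\]
The supports are chosen so that, also after periodization,
\begin{equation}\label{eq:recover}
 U_\Gamma g=g\ \text{ for }|\omega-\theta_0|<\tfrac\pi4,\qquad
 V_\Gamma f=f\ \text{ for }|\omega-\theta_0-\pi|<\tfrac\pi4.
\end{equation}

\begin{lemma}\label{lem:free}
In $\Gamma$ we have
\[
 (\PP_Y-\EE U_\Gamma)e_\mu=\rho_\mu(\la r,\theta),\qquad
 (\OO-\EE V_\Gamma)e_\mu=\rho^0_\mu(\la r,\theta),
\]
where $|(z\partial_z)^k\rho_\mu(z,\theta)|\le C_{k,N}(1+z+|\mu|)^{-N}$ for all $z>0$. The same bound holds for $\rho^0_\mu$ when $z\ge\max\{1,2|\mu|\}$. In particular $\PP_Y$ is admissible on $C_Y$.
\end{lemma}

\begin{proof}
For $\rho_\mu$ we may assume $\mu\ge0$, by reflection in $\theta_0$. We may also assume $z+\mu\ge1$, since otherwise both terms and their $z\partial_z$ derivatives are bounded. Put $\tilde\kappa(\sigma)=\kappa(\sigma+\theta-\theta_0)$, with $\kappa_0$ in place of $\kappa$ for $\rho_\mu^0$. The free wave equals $e_\mu(\theta)(2\pi)^{-1}\int\tilde\kappa e^{i\Phi}d\sigma$.

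Take $s_1$ and $s_2$ in the left and right parts of $\supp\tilde\kappa'$. Deform the contour in \eqref{eq:somm} to the segment $[s_1,s_2]$ and two vertical half lines. Average over $s_1$ and $s_2$ with the weights $\tilde\kappa'$ and $-\tilde\kappa'$. The segment produces exactly the free wave. The half lines produce constant multiples of
\[
 \int_0^\infty\!\!\int\tilde\kappa'(s)e^{i\Phi(s\pm iy)}\,ds\,dy,
\]
where $\pm$ is the sign of $\sin s$.

On $\supp\tilde\kappa'$ we have $\sin s\ge\frac12$ in the first case, and $|\sin s|\ge\frac{\sqrt3}2$ in the second, where $|\mu|\le z/2$. In both cases
\begin{gather*}
 |e^{i\Phi}|=e^{-z|\sin s|\sinh y\mp\mu y}\le e^{-c(z+|\mu|)y},\\
 |\Re\Phi'|=|z\sin s\cosh y+\mu|\ge c(z\cosh y+|\mu|).
\end{gather*}
The higher derivatives of $\Phi$, and all derivatives of $z\partial_z\Phi$, are $O(z\cosh y)$. Repeated integration by parts in $s$ proves the bounds.

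Thus $\PP_Y-\EE U_\Gamma$ is residual on $\Gamma$, and finitely many sectors cover the cone.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\la\ge1$ and $\mathsf m=\|\OO(\la)f\|_{L^2(2<r<3)}$. Then $\|f\|\le C\la^{1/2}\mathsf m$, and $|f_\mu|\le Ce^{-c|\mu|}\mathsf m$ for $|\mu|\ge8\la$. In $\Gamma\cap\{r\ge16\}$,
\[
 \sum_\mu|f_\mu|\,|((z\partial_z)^k\rho^0_\mu)(\la r,\theta)|\le C_{k,N}(\la r)^{-N}\mathsf m.
\]
\end{lemma}

\begin{proof}
Monotonicity gives $\sum|f_\mu h_\mu(3\la)|^2\le\mathsf m^2$. For $|\mu|\ge8\la$, \eqref{eq:tunnel} then gives $|f_\mu h_\mu(4\la)|\le2(3/4)^{|\mu|/2}\mathsf m$. The first two claims follow from \eqref{eq:h}.

In the sum, Lemma~\ref{lem:free} handles the terms with $|\mu|\le\la r/2$. The others have $|\mu|\ge8\la$ and $|(z\partial_z)^k\rho_\mu^0|\le C|\mu|^k(1+|h_\mu(4\la)|)$. Their sum is $O(e^{-c\la r}\mathsf m)$.
\end{proof}

\section{Multiple diffraction at high energy}\label{sec:high}

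In this section $\la$ is large and
\begin{equation}\label{eq:u}
 (H-\la^2)u=F,\qquad\supp F\subset X_2,\qquad u=\PP_\infty g+\OO f\quad(r\ge2).
\end{equation}
For amplitudes, or for sections over a specified set, $A\equiv B$ means that for every $N$
\[
 \|A-B\|_{L^2}\le C_N\la^{-N}\bigl(\|u\|_{L^2(X_{21})}+\|g\|\bigr)+C_N\la^{C}\|F\|_2.
\]

\subsection{Local amplitudes}
Cover $X_{20}$ by balls $O_j=B(a_j,\delta_j)$, $1\le j\le L$, with $a_j\in X_{20}$ and $32\delta_j\le1$, such that $B(a_j,32\delta_j)$ is a ball about the tip of a cone $C_{Y_j}$. We call the $a_j$ \emph{centres}; they include all the vertices. Put $O_0=\{r>20\}$ and $Y_0=Y_\infty$.

Fix $j\ge1$ and drop the index from $\delta_j$. The unit ball of $C_{Y_j}$ has $O(\la^2)$ Dirichlet eigenvalues below $\la^2$. By scaling, there is a radius $\rho\in[30\delta,31\delta]$ for which $\la^2$ has distance at least $c$ from the Dirichlet spectrum of $B(a_j,\rho)$. The Dirichlet solution $w$ of $(H-\la^2)w=F$ in this ball satisfies $\|w\|_2\le C\|F\|_2$. Separation of variables gives
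\[
 u-w=\sum c_\mu j_\mu(\la r)e_\mu(\theta),\qquad r<30\delta.
\]
Choose $\zeta_j\in C_c^\infty(-3\delta,3\delta)$ equal to $1$ on $[-2\delta,2\delta]$, and set
\[
 \tilde g_j=\sum_{|\mu|\le15\delta\la}c_\mu e_\mu,\qquad g_j=\zeta_j(D/\la)\tilde g_j.
\]
By \eqref{eq:jlow}, $\|\tilde g_j\|\le C\la^{1/2}\|u-w\|_{L^2(r<30\delta)}$. By \eqref{eq:tunnel} with $z'=\frac32z$, the modes $|\mu|\ge2\la s$ are exponentially small in $L^2(r<s)$, for $s=\delta$ and $s=7\delta$. Therefore
\begin{equation}\label{eq:local}
 u\equiv\PP_{Y_j}g_j\ \text{ on }O_j,\qquad u\equiv\PP_{Y_j}\tilde g_j\ \text{ on }B(a_j,7\delta_j).
\end{equation}

For $j=0$, choose $\zeta_0\in C_c^\infty(-9,9)$ equal to $1$ on $[-8,8]$, and set $\tilde g_0=f$ and $g_0=\zeta_0(D/\la)f$. Lemma~\ref{lem:tail} gives $g_0\equiv\tilde g_0$. We write $\mathbf g=(g_0,\dots,g_L)$.

\subsection{The linear system}
In the plane, $(\omega,b)$ labels the line $r\sin(\theta-\omega)=b$, oriented by $-\hat\omega$. We extend this labelling to the cones.

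For $j\ge1$ and $\pm b>0$, the pair $(\omega,b)$ labels the geodesic of $C_{Y_j}$ given by the same equation, with $\theta$ running from $\omega$ to $\omega\pm\pi$. For $b=0$ it labels both geometric geodesics that arrive along $\theta=\omega$. For $j=0$ it labels only the half $|\theta+\pi-\omega|<\frac\pi2$, on which $r$ increases.

For $b\in\supp\zeta_j$, the \emph{entrance} of the geodesic is its first passage through $5\delta_j<r<6\delta_j$ if $j\ge1$, and its passage through $17<r<18$ if $j=0$.

Fix $j$ and $(\omega_0,b_0)$ with $b_0\in\supp\zeta_j$. Choose a point $y$ of the entrance that is not a centre, and let $\Gamma$ be the sector of $C_{Y_j}$ whose axis passes through $y$. Choose $k$ with $y\in O_k$, and a sector $\Gamma'$ of $C_{Y_k}$ containing $y$. Let $\Delta=B(y,\varepsilon)$ be a disc whose closure lies in $\Gamma\cap\Gamma'\cap O_k$ and in the annulus of the entrance.

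By \eqref{eq:local} and Lemmas~\ref{lem:free} and~\ref{lem:tail}, on $\Delta$ we have $u\equiv\EE\gamma$ in the coordinates of $\Gamma$, and $u\equiv\EE\gamma'$ in those of $\Gamma'$. Here
\[
 \gamma=\begin{cases}U_\Gamma\tilde g_j,&j\ge1,\\V_\Gamma\tilde g_0+U_\Gamma g,&j=0,\end{cases}\qquad
 \gamma'=\begin{cases}U_{\Gamma'}g_k,&k\ge1,\\V_{\Gamma'}g_0+U_{\Gamma'}g,&k=0.\end{cases}
\]
On $\Delta$ the two charts differ by a planar isometry, and the two trivializations by a constant phase. This change acts on amplitudes by a map
\[
 \tau\gamma'(\omega)=e^{i\beta}e^{i\la y_1\cdot\hat\omega}\gamma'(\omega_1\pm\omega).
\]
Thus $\EE(\gamma-\tau\gamma')\equiv0$ on $\Delta$. Expanding in polar coordinates about $y$ and using \eqref{eq:jlow}, we obtain
\begin{equation}\label{eq:match}
 \ind_{\{|D|\le\varepsilon\la/2\}}e^{-i\la y\cdot\hat\omega}(\gamma-\tau\gamma')\equiv0.
\end{equation}

Let $Q=\zeta(D/\la)\psi(\omega)$, with values in $L^2(Y_j)$, where $\psi\otimes\zeta$ is smooth and supported near $(\omega_0,b_0)$. Note that $\partial_\omega(y\cdot\hat\omega)=b_0$ at $\omega_0$, and $|b_0|\le\frac35|y|$. If the neighbourhood is small enough, then:
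\begin{itemize}
\item $|\partial_\omega(y\cdot\hat\omega)-b|\le\varepsilon/4$ on the support;
\item every geodesic labelled by a point of the support crosses $\Delta$ during its entrance;
\item $\supp\psi$ lies in the first interval of \eqref{eq:recover} if $j\ge1$, and in the second if $j=0$.
\end{itemize}
By the first property and integration by parts in the matrix elements,
\[
 \|Qe^{i\la y\cdot\hat\omega}\ind_{\{|D|>\varepsilon\la/2\}}\|=O(\la^{-\infty}).
\]
Hence \eqref{eq:match} gives $Q\gamma\equiv Q\tau\gamma'$. By the third property $Q\gamma=Q\tilde g_j$, plus $QU_\Gamma g$ if $j=0$.

By compactness and a product partition of unity, $\zeta_j(D/\la)$ is a finite sum of such operators $Q$, with $\supp\zeta\subset\supp\zeta_j$. Summation gives
\begin{equation}\label{eq:system}
 \mathbf g\equiv M(\la)\mathbf g+S(\la)g.
\end{equation}
The entry $M_{jk}$ is a finite sum of operators $Q\tau U_{\Gamma'}$ if $k\ge1$, and of operators $Q\tau V_{\Gamma'}$ if $k=0$. The entries of $S$ are finite sums of operators $Q\tau U_{\Gamma'}$ and $-QU_\Gamma$. All the geometric choices are independent of $\la$. By Lemma~\ref{lem:adm}, $\eta M$ and $\eta S$ are admissible.

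\subsection{Decay of the iterates}

\begin{proposition}[Asymptotic nilpotence]\label{prop:nil}
If $X$ is nontrapping, there is an integer $m$ such that $\|M(\la)^m\|_{L^2\to L^2}\to0$ as $\la\to\infty$.
\end{proposition}

\begin{proof}
Let $\la_n\to\infty$, let $\mathbf g_n$ be any bounded sequence in $\bigoplus_jL^2(Y_j)$, and put $\mathbf g_n^s=M(\la_n)^s\mathbf g_n$. We find $m$, independent of the sequences, such that $\mathbf g_n^m\to0$.

\emph{Step 1: wave front sets.}
For a bounded sequence $\gamma_n\in L^2(Y)$, say that $(\omega,b)\notin\WF(\gamma_n)$ if $\zeta(D/\la_n)\psi\gamma_n\to0$ in $L^2$ whenever $\psi\otimes\zeta$ is supported close enough to $(\omega,b)$.

We use some elementary facts of semiclassical calculus \cite{Zw}. The notion is local in $\omega$ and does not depend on the link in which a compactly supported function is placed. The cutoffs $\psi$ and $\zeta(D/\la_n)$ do not enlarge $\WF$, and confine it to their supports. Multiplication by $e^{i\la_n\varphi(\omega)}$ shifts $b$ by $\varphi'(\omega)$. In particular, $\tau$ moves $\WF$ exactly as the change of chart moves oriented lines. A sequence with frequencies $O(\la_n)$ and empty $\WF$ tends to zero.

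The commutator $[\psi,\Pi_\pm]$ is compact, and
\[
 \zeta(D/\la_n)\psi\Pi_\pm=\Pi_\pm\zeta(D/\la_n)\psi+\zeta(D/\la_n)[\psi,\Pi_\pm].
\]
Applied to $\gamma_n$, the last term tends to zero if $\zeta(0)=0$ or if $\gamma_n\rightharpoonup0$. Therefore:
\begin{enumerate}
\item[(W1)] If $(\omega,b)\in\WF(\Pi_\pm\gamma_n)$, then $\pm b\ge0$. If moreover $b\ne0$ or $\gamma_n\rightharpoonup0$, then $(\omega,b)\in\WF(\gamma_n)$.
\end{enumerate}
If $\gamma_n\rightharpoonup\gamma$ along a subsequence, then $\zeta(D/\la_n)\psi\gamma_n\rightharpoonup\zeta(0)\psi\gamma$ along it. Therefore:
\begin{enumerate}
\item[(W2)] If $\{\omega:(\omega,0)\in\WF(\gamma_n)\}$ has measure zero, then $\gamma_n\rightharpoonup0$.
\end{enumerate}

\emph{Step 2: one step backwards.}
Let $s\ge1$ and take a point of $\WF(g^{s+1}_{n,j})$. It lies in the wave front set of one term $Q\tau U_{\Gamma'}g^s_{n,k}$ or $Q\tau V_{\Gamma'}g^s_{n,0}$. Its geodesic thus crosses the corresponding disc $\Delta\subset O_k$ during its entrance. Let $v$ be its unit tangent at a point of $\Delta$. We claim that one of the following holds.
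\begin{enumerate}
\item[(G)] $v$ is tangent to a geodesic labelled by a point of $\WF(g^s_{n,k})$.
\item[(D)] $k\ge1$, $v$ points radially away from $a_k$, and $g^s_{n,k}$ does not tend weakly to zero.
\end{enumerate}

Let $(r,\theta)$ be the base point of $v$ in $\Gamma'$, and suppose first that $k\ge1$. The line of $v$ belongs to $\WF(U_{\Gamma'}g^s_{n,k})$. If $v$ points radially towards $a_k$, then \eqref{eq:recover} gives (G). Otherwise, by symmetry, assume that the line comes from the $\Pi_+$ term. It is then represented by a point $(\omega',b')\in\WF(\Pi_+g^s_{n,k})$, and the support of $\kappa$ gives $-\pi<\theta-\omega'<2\pi$. Since $r\sin(\theta-\omega')=b'\ge0$, we get $0\le\theta-\omega'\le\pi$. Thus $v$ is tangent to a geodesic labelled by $(\omega',b')$, and (W1) yields (G) or (D).

If $k=0$, the line is represented by a point $(\omega',b')\in\WF(g^s_{n,0})$ with $|\theta+\pi-\omega'|<\frac{2\pi}3$. Also $|b'|\le9$, because $s\ge1$, while $r>20$. Hence $|\theta+\pi-\omega'|<\frac\pi6$, and (G) holds.

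\emph{Step 3: chains.}
Whenever (G) holds we can repeat Step~2 with the new point and $s-1$, as long as $s-1\ge1$. This produces vectors $v_1,v_2,\dots$. Two consecutive ones are tangent to the same labelled geodesic of some $C_{Y_k}$, with $v_{i+1}$ on its entrance and $v_i$ over $O_k$.

The geodesic therefore runs forward from $v_{i+1}$ to $v_i$. If $k\ge1$, this arc has length at least $4\delta_k$ and stays in $B(a_k,6\delta_k)$. If $k=0$, it has length at least $2$ and stays in $17<r\le21$. The arcs join to form a geometric geodesic in $X_{21}$. By nontrapping there is $m_0$, depending only on the geometry, such that (G) cannot hold $m_0$ times in succession.

\emph{Step 4: weak convergence.}
Let $s>m_0$, $j\ge1$ and $(\omega,0)\in\WF(g^s_{n,j})$. By Step~3 the chain starting at this point reaches (D). Hence the ray leaving $a_j$ in the direction $\omega$ meets a centre. Up to the first such meeting it is a straight segment in the complement of the centres. Developing this flat surface into the plane places the centres in a countable set, so only countably many $\omega$ are possible. By (W2), $g^s_{n,j}\rightharpoonup0$ for all $s>m_0$ and $j\ge1$.

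\emph{Step 5: strong convergence.}
Take $m=2m_0+1$. By Step~4, (D) is excluded during the first $m_0$ steps of any chain starting in $\WF(g^m_{n,j})$. By Step~3 there is no such chain. These wave front sets are thus empty, and $\mathbf g^m_n\to0$.
\end{proof}

From now until the end of Section~\ref{sec:proof}, $X$ is nontrapping.

\begin{corollary}\label{cor:res}
For $\la\ge1$ and $\supp F\subset X_2$, we have $\|R(\la)F\|_{L^2(X_3)}\le C\la^C\|F\|_2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:out} we may take $\la$ large. Apply \eqref{eq:system} to $u=R(\la)F$, with $g=0$. Since $M(\la)$ is uniformly bounded, $\mathbf g\equiv M^m\mathbf g$, and so $\mathbf g\equiv0$. By \eqref{eq:local}, $u\equiv0$ on $X_{20}$. Monotonicity of $|h_\mu|$ gives $\|u\|_{L^2(X_{21})}\le C\|u\|_{L^2(X_{20})}$, so the error term containing $u$ can be absorbed.
\end{proof}

\section{Low energy and derivative bounds}\label{sec:low}

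For $0<t\le1$, let $X^t$ be $X$ with all lengths multiplied by $t$. It has the same cones at infinity. We mark its objects with a superscript $t$ and use its own radial variable. By uniqueness,
\begin{equation}\label{eq:scale}
 \PP^t(\la)=\PP(t\la),\qquad T^t(\la)=T(t\la).
\end{equation}
Low energy on $X$ thus corresponds to $\la=1$ on $X^t$.

\begin{lemma}\label{lem:low}
The following bounds are uniform in $0<t\le1$.
\begin{enumerate}
\item[(i)] $\|v\|_q\le C_{q,R}\|\nabla v\|_2$ if $\supp v\subset X^t_R$ and $1\le q<\infty$.
\item[(ii)] $\|R^t(1)F\|_{L^2(X_3^t)}\le C\|F\|_2$ if $\supp F\subset X_2^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Functions of bounded support on $X$ satisfy $\|w\|_2\le C\|\nabla w\|_1$. Indeed, $\{r>1\}$ is a finite union of truncated sectors, each bi-Lipschitz to a half plane, where the inequality holds without boundary conditions. On the compact connected set $X_2$, the Sobolev--Poincar\'e inequality gives $\|w\|_{L^2(X_2)}\le C(\|\nabla w\|_1+\|w\|_{L^2(X_2\setminus X_1)})$.

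The inequality $\|w\|_2\le C\|\nabla w\|_1$ is scale invariant. Apply it to $w=|v|^{q/2}$, $q\ge2$. Since $|\nabla|v||\le|\nabla v|$ and the area of $X^t_R$ is bounded, H\"older's inequality gives (i).

(ii) Otherwise there are $t_n$, $F_n\to0$ and $u_n=R^{t_n}(1)F_n$ with $\|u_n\|_{L^2(X_3^{t_n})}=1$. Lemma~\ref{lem:out} forces $t_n\to0$. By monotonicity of $|h_\mu|$, the $u_n$ are bounded in $L^2(X_R^{t_n})$ for every $R$. By Caccioppoli's inequality and (i), they are bounded in $L^4(X_3^{t_n})$.

For $t_n<\varepsilon$ the set $X^{t_n}_\varepsilon$ has area $O(\varepsilon^2)$, so $\int_{X^{t_n}_\varepsilon}|u_n|^2=O(\varepsilon)$. By elliptic regularity, a subsequence therefore converges locally on $C_\infty\cap\{r>0\}$ to a nonzero solution $u$ of the Helmholtz equation.

Write $u_n=\OO(1)f_n$ for $r\ge2$. Green's formula gives $\|f_n\|^2=2\pi|\Im\jb{F_n,u_n}|\to0$. Hence $u=0$ for $r>2$ on every cone, and $u=0$ by analyticity. This is a contradiction.
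\end{proof}

\begin{lemma}\label{lem:der}
Suppose that $t=1$ and $\la\ge1$, or that $t\le1$ and $\la=1$. For all $k,N,R$ and $1\le q<\infty$,
\[
 \|(\la\partial_\la)^k\PP^t(\la)e_\mu\|_{L^q(X_R^t)}
 +\|\OO(\la)(\la\partial_\la)^kT^t(\la)e_\mu\|_{L^2(2<r<3)}\le C\la^C\jb\mu^{-N},
\]
where $C$ is independent of $t,\la,\mu$.
\end{lemma}

\begin{proof}
Call a quantity \emph{controlled} if it obeys a bound of this form for every $N$. By \eqref{eq:jup}, all derivatives of $\chi\PP_\infty e_\mu$ and of $F=-[H^t,\chi]\PP_\infty e_\mu$ are controlled on $X_R^t$. Put
\[
 v=R^t(\la)F,\qquad Z=\la\partial_\la-\chi r\partial_r,\qquad v_k=Z^kv.
\]
For $r\ge2$, $Z$ annihilates $h_{\mu'}(\la r)$, so $v_k=\OO(\la)(\la\partial_\la)^kT^te_\mu$ there. Thus $v_k$ is outgoing, and $(H^t-\la^2)v_k$ is supported in $X^t_2$. Moreover
\[
 (H^t-\la^2)v_k=Z^kF+\sum_{i<k}B_{ik}v_i.
\]
The $B_{ik}$ come from iterated commutators of $Z$ with $H^t-\la^2$. Each is a multiple of $\la^2$ plus a second order operator supported in $\supp\chi$, with coefficients independent of $t$ and $\la$.

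We show by induction that $v_k$ is controlled in each $L^2(X_R^t)$, and in all Sobolev norms on compact subsets of $\{r>1\}$. If this holds for $i<k$, it holds for the right hand side above. Corollary~\ref{cor:res} or Lemma~\ref{lem:low}(ii) then controls $v_k$ in $L^2(X^t_3)$. Monotonicity of $|h_{\mu'}|$ extends this to $X_R^t$, and interior regularity gives the Sobolev norms.

Caccioppoli's inequality and Lemma~\ref{lem:low}(i) now control $v_k$ in $L^q(X^t_R)$. Finally, expand $(\la\partial_\la)^k=(Z+\chi r\partial_r)^k$.
\end{proof}

\section{Bounds for the wave operators}\label{sec:proof}

\begin{proposition}\label{prop:adm}
The families $T$ and $\PP$ are admissible. For every sector $\Gamma$ of $C_\infty$, the family
\begin{equation}\label{eq:end}
 B_\Gamma=\PP-\PP_\infty-\EE V_\Gamma T
\end{equation}
is residual on $\Gamma\cap\{r>20\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the ends.}
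By \eqref{eq:T}, $B_\Gamma=(\OO-\EE V_\Gamma)T$. Apply Leibniz's rule, Lemma~\ref{lem:tail} with $f=(\la\partial_\la)^iTe_\mu$, and Lemma~\ref{lem:der}. When $\la<1$, first rescale by \eqref{eq:scale}. We obtain
\[
 |(\la\partial_\la)^kB_\Gamma e_\mu|\le C(\la r)^{-N}\jb\mu^{-N}\qquad\text{for }r\ge16\max\{1,\la^{-1}\}.
\]
It remains to consider $\la<1$ and $r<16/\la$, where we estimate the three terms of \eqref{eq:end} separately. The first satisfies the residual bound by Lemma~\ref{lem:der} and \eqref{eq:scale}. The other two, applied to $e_\mu$, are pointwise $O(\jb\mu^{-N})$ with all their $\la\partial_\la$ derivatives, on a set of area $O(\la^{-2})$. Thus $B_\Gamma$ is residual.

\emph{Step 2: bounded energies.}
Let $\Lambda\ge1$. By Lemma~\ref{lem:der} and \eqref{eq:scale}, $(1-\eta_\Lambda)\PP$ is residual on $X_{20}$. Using also Lemma~\ref{lem:tail},
\[
 |\jb{(\la\partial_\la)^kTe_\mu,e_{\mu'}}|\le C\jb\la^C\jb\mu^{-N},
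\]
with an additional factor $e^{-c|\mu'|}$ if $|\mu'|\ge8\max\{1,\la\}$. Hence
\begin{equation}\label{eq:Tlow}
 T-\eta_\Lambda\zeta_0(D/\la)T\quad\text{is admissible,}
\end{equation}
by Lemma~\ref{lem:adm}(b).

\emph{Step 3: the errors at high energy.}
Apply Section~\ref{sec:high} to $u=\PP(\la)g$, so that $F=0$ and $w=0$. Write $\mathbf g=\mathbf T(\la)g$, with components $T_j$; thus $T_0=\zeta_0(D/\la)T$. By \eqref{eq:local}, \eqref{eq:system} and Lemma~\ref{lem:der}, the families
\[
 E=\mathbf T-M\mathbf T-S,\qquad E_j=(\PP-\PP_{Y_j}T_j)|_{O_j}\quad(j\ge1)
\]
are $O(\la^{-\infty})$ in $L^2$ operator norm.

Each family $B$ among $\mathbf T,M\mathbf T,S,E_j$ also satisfies
\begin{equation}\label{eq:temp}
 \|\partial_\la^kB(\la)e_\mu\|\le C\la^C\jb\mu^{-N}\qquad\text{for all }k,N,
\end{equation}
in every Sobolev norm on the links, respectively in every $L^q(O_j)$ with $q<\infty$. For $T_0$ this is contained in Step~2. For $j\ge1$, the coefficient $c_{\mu'}$ is the inner product of $u$ with $j_{\mu'}(\la r)e_{\mu'}$ over $r<30\delta_j$, divided by the squared norm of that function. So \eqref{eq:temp} for $T_j$ follows from Lemma~\ref{lem:der}, \eqref{eq:jup} and \eqref{eq:jlow}. It then follows for $E_j$ and for $M\mathbf T$, since $M$ has polynomially bounded derivatives and produces only frequencies $O(\la)$. For $S$, integrate by parts in the matrix elements when $|\mu|\ge C\la$.

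Now interpolate, using the Landau--Kolmogorov inequality on unit intervals in $\la$ and the logarithmic convexity of the norms. For $E$ and $E_j$, this improves $\la^C$ in \eqref{eq:temp} to $\la^{-N}$. Thus, for large $\Lambda$, $\eta_\Lambda E$ is as in Lemma~\ref{lem:adm}(b) and $\eta_\Lambda E_j$ is residual.

\emph{Step 4: the multiple scattering series.}
Fix $1<p<\infty$, and let $m$ be given by Proposition~\ref{prop:nil}. For each $1<q<\infty$, the norm $\|\eta_{\Lambda/2}M^m\|_q$ stays bounded as $\Lambda\to\infty$. For $q=2$ it tends to zero. By the Riesz--Thorin theorem we can choose $\Lambda$ so that it is at most $\frac12$ for both $q=2$ and $q=p$. Iterating $\mathbf T=M\mathbf T+S+E$ gives
\[
 \eta_\Lambda\mathbf T=\sum_{s=0}^\infty(\eta_{\Lambda/2}M^m)^s\sum_{i=0}^{m-1}M^i(S+E)\eta_\Lambda,
\]
and hence $\|\eta_\Lambda\mathbf T\|_p<\infty$.

By \eqref{eq:Tlow}, $\|T\|_p<\infty$. On $O_j$, $j\ge1$, we have
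\[
 \PP=\PP_{Y_j}\eta_\Lambda T_j+\eta_\Lambda E_j+(1-\eta_\Lambda)\PP,
\]
and in the ends we have \eqref{eq:end}. Lemmas~\ref{lem:res} and~\ref{lem:free} give $\|\PP\|_p<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Put $\WW=\II[\PP]$, $\WW_\infty=\WW_{Y_\infty}$ and $\JJ=\JJ_{Y_\infty}$. By Proposition~\ref{prop:adm}, $\WW$ is bounded from $\mathcal H_{Y_\infty}$ to $L^2(X)$.

Let $G$ be smooth with compact support in $\la>0$. Then $\WW G$ has locally finite energy and solves $H\WW G=\WW\la^2G$ weakly. Both sections lie in $L^2$, so Caccioppoli's inequality with expanding cutoffs puts $\WW G$ in the domain of $H$. Consequently $e^{-itH}\WW=\WW e^{-it\la^2}$.

We claim that
\begin{equation}\label{eq:asym}
 \|(\WW-\ind_{\{r>1\}}\WW_\infty)e^{-it\la^2}G\|_{L^2(X)}\to0,\qquad t\to-\infty.
\end{equation}
The vector valued Riemann--Lebesgue lemma handles both terms on $X_{20}$, and also the contribution of $B_\Gamma$ in each sector. By \eqref{eq:end}, what remains in $\Gamma$ is the free wave $e^{it\Delta}\FF(V_\Gamma TG)$. Its frequencies are $\xi=-\la\hat\omega$ with $\omega-\theta_0\in\supp\kappa_0$. A free wave concentrates asymptotically at the points $x=2t\xi$. For $t<0$ these have direction $\hat\omega$, and so lie outside $\Gamma$. This proves \eqref{eq:asym}.

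Hence $W_-(H,H_\infty)$ exists and equals $\WW\WW_\infty^*$, and $\WW$ is an isometry. By Lemma~\ref{lem:stone}, $\WW^*$ is an isometry too, so $\WW$ is unitary. In the factorization
\[
 W_-(H,H_\infty)=(\WW\JJ^*)(\WW_\infty\JJ^*)^*,
\]
both $\WW\JJ^*$ and $\WW_\infty\JJ^*$ are bounded in $L^p$ for all $1<p<\infty$. By duality, so are their adjoints. Complex conjugation replaces the bundle by its conjugate and reverses time, which gives the result for $W_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=\sum\alpha_j$ and $Y=(2\pi,\alpha)$. Let $H_\alpha$ be the operator on $\R^2$ with a single pole of flux $\alpha$ at the origin. Multiplication by $e^{i\alpha\theta}$ identifies it with the Laplacian of $C_Y$.

On the $k$th angular mode, $W_-(H_\alpha,-\Delta)$ equals $e^{i\pi(|k|-|k+\alpha|)/2}\mathsf H_{|k+\alpha|}\mathsf H_{|k|}$, where $\mathsf H_\nu$ is the Hankel transform of order $\nu$; see \cite{Rui}, \cite[Theorem~4.10]{DR} or \cite[Proposition~2.1]{DGZ}. In our notation,
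\[
 W_-(H_\alpha,-\Delta)=e^{-i\alpha\theta}\WW_Ye^{i\alpha\omega}\FF^{-1}.
\]
By Lemmas~\ref{lem:adm}(a) and~\ref{lem:free}, duality and conjugation, the unitary operators $W_\pm(H_\alpha,-\Delta)$ and their adjoints are bounded on $L^p$. This is also \cite[Corollary~1.4]{DGZ}.

Suppose that $K=\emptyset$. The plane with the connection $\nabla+i\mathbf A$ is a flat conic surface. Its geometric geodesics are straight lines, so it is nontrapping. For large $|x|$ we have $\mathbf A=\nabla(\alpha\theta+\varphi)$, with $\varphi$ single valued and $O(|x|^{-1})$. Multiplication by $e^{i(\alpha\theta+\varphi)}$ identifies the end with that of $C_Y$. Since $e^{i\varphi}\to1$ and scattering states leave every compact set, this factor does not affect the limits defining the wave operators. The result follows from Theorem~\ref{thm:surface} and the chain rule
\[
 W_\pm=W_\pm(H,H_\alpha)W_\pm(H_\alpha,-\Delta).
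\]

If $K\ne\emptyset$, we follow \cite{BW} and glue two copies of $\overline\Omega$ along $\partial K$. Pull back the flat bundle by the folding map. This gives a flat conic surface with two ends, whose vertices lie over the corners and over the poles in $\Omega$. Its geometric geodesics project to billiard trajectories, so it is nontrapping. The involution exchanging the copies commutes with its Laplacian and its wave operators. Restriction to one copy identifies odd sections with the Dirichlet problem, and even sections with the Neumann problem. Apply Theorem~\ref{thm:surface} on the relevant subspace, and conclude by the chain rule as before.
\end{proof}

\section{Sharpness and the endpoint spaces}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: thin annuli.}
In (i), place the pole at the origin and let $W$ be one of the four operators. Put $\mathcal Uf(s,\theta)=e^sf(e^s\hat\theta)$. By \cite[Propositions~2.1, 3.1 and Lemma~6.1(i)]{DGZ}, see also \cite{DR}, $\mathcal UW\mathcal U^{-1}$ is a unimodular Fourier multiplier $a(\tau,k)$ on $\R\times\T$. For each $k$ it tends to $1$ at one end of the $\tau$ axis, and to $\sigma_k=e^{\pm i\pi(|k|-|k+\alpha|)}$ at the other. The end and the sign depend only on $W$.

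The sequence $\sigma_k$ takes the distinct constant values $e^{i\pi\alpha}$ and $e^{-i\pi\alpha}$ on its two tails. Since the conjugate function operator is unbounded on $L^1(\T)$, so is $\Sigma=\sigma_D-I$.

For $\phi\in C_c^\infty(\R)$ and a trigonometric polynomial $\gamma$, let
\[
 f_\varepsilon=r^{-2}\phi(\varepsilon^{-1}\log r)\gamma(\theta),\qquad
 \|f_\varepsilon\|_1=\varepsilon\|\phi\|_1\|\gamma\|_1.
\]
By Plancherel's theorem and dominated convergence, as $\varepsilon\to0$,
\[
 (\mathcal UWf_\varepsilon)(\varepsilon s,\theta)\to\Psi(s,\theta)=\phi(s)\gamma(\theta)+P\phi(s)\,\Sigma\gamma(\theta)
\]
in $L^2(\R\times\T)$, where $P$ is one of the Riesz projections on $\R$.

\emph{Step 2: the endpoint bounds.}
If $W$ were of weak type $(1,1)$, Fatou's lemma would give $t|\{|\Psi|>t\}|\le C\|\phi\|_1\|\gamma\|_1$. Take $\int\phi=1$, so that $|P\phi(s)|\sim(2\pi|s|)^{-1}$ at infinity. As $t\to0$, the left hand side tends to $\pi^{-1}\|\Sigma\gamma\|_1$. Then $\Sigma$ would be bounded on $L^1$, a contradiction.

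Next take $\phi\ne0$ real with $\int\phi=0$. Cut $f_\varepsilon$ into angular pieces of width comparable to $\varepsilon$. Each has mean zero and is supported in a ball of radius $C\varepsilon$, so it is a multiple of an atom. Hence $\limsup\varepsilon^{-1}\|f_\varepsilon\|_{H^1}\le C\|\gamma\|_1$. A bound $H^1\to L^1$ would give $\|\Psi\|_1\le C\|\gamma\|_1$, and again $\Sigma$ would be bounded on $L^1$.

Finally, a bound $L^\infty\to\mathrm{BMO}$ for $W$ implies a bound $H^1\to L^1$ for $W^*$. This proves (i).

\emph{Step 3: the disc.}
For Dirichlet obstacles, existence and unitarity of $W_\pm$ are classical \cite{Wil}. Take the unit disc and $f_n(x)=nf(nx)$, where $f$ is a radial Schwartz function with $\|f\|_2=1$. Then $w_n=W_\pm f_n$ is radial, $\|w_n\|_2=1$, and $\|\nabla w_n\|_2=\|\nabla f_n\|_2=Cn$ by intertwining. Since $r>1$,
\[
 \|w_n\|_\infty^2\le C\|w_n\|_2\|\nabla w_n\|_2\le Cn.
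\]
For $p<2$, the inequality $1\le\|w_n\|_\infty^{2-p}\|w_n\|_p^p$ gives $\|w_n\|_p\ge cn^{1/2-1/p}$. But $\|f_n\|_p=Cn^{1-2/p}$, and (ii) follows.

\emph{Step 4: facing edges.}
Let the rectangle be $\mathcal R=I_1\times I_2$, with $\partial I_1\times I_2\subset\partial K$. If $W_\pm$ is bounded on $L^p$, $p>2$, then $e^{-itH}=W_\pm e^{it\Delta}W_\pm^*$ maps $L^{p'}$ to $L^p$ for $t\ne0$.

Take $f_n=\phi_n\otimes\phi$, where $\phi_n\in C_c^\infty(I_1)$ and $\phi\in C_c^\infty(I_2)$ have $L^2$ norm one and $\|\phi_n\|_{p'}\to0$. Let $A$ be the Dirichlet Laplacian $-\partial^2$ on $I_1$. Duhamel's formula gives
\[
 \|e^{-itH}f_n-(e^{-itA}\phi_n)\otimes\phi\|_2\le t\|\phi''\|_2.
\]
For a small fixed $t>0$ we get $\frac12\le\|e^{-itH}f_n\|_{L^2(\mathcal R)}\le C\|f_n\|_{p'}\to0$. This contradiction proves (iii).
\end{proof}

\section{Spectral multipliers and transference}\label{sec:appl}

\begin{corollary}[Equivalence of multipliers]\label{cor:transfer}
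Let $H$ be as in Theorem~\ref{thm:main} and let $1<p,q<\infty$. There is a constant $C$ such that, for every bounded Borel function $m$,
\[
 C^{-1}\|m(-\Delta)\|_{L^p\to L^q}\le\|m(H)\|_{L^p\to L^q}\le C\|m(-\Delta)\|_{L^p\to L^q}.
\]
The upper bound also holds for the operators of Theorem~\ref{thm:surface}.
\end{corollary}

\begin{proof}
Use $m(H)=W_-m(-\Delta)W_-^*$ and $m(-\Delta)=W_-^*m(H)W_-$. On a surface, use $m(H)=(\WW\JJ^*)m(-\Delta)(\WW\JJ^*)^*$.
\end{proof}

The same identities apply to multipliers depending on time. For $H$ as in Theorem~\ref{thm:main} we obtain, for example, the following.

\begin{enumerate}
\item[(a)] \emph{Bochner--Riesz means.} Let $\delta>0$ and $1<p<\infty$. By the Carleson--Sj\"olin theorem \cite{CS}, the operators $(1-H/R^2)_+^\delta$ are uniformly bounded on $L^p(\Omega)$ if and only if $\delta>2|\frac1p-\frac12|-\frac12$. For one flat cone, see \cite{JZZ}.

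\item[(b)] \emph{Uniform resolvent bounds.} For $6\le p<\infty$ and $z\notin[0,\infty)$, the free estimate (see \cite{KL}) gives
\[
 \|(H-z)^{-1}\|_{L^{p'}\to L^p}\le C|z|^{-2/p}.
\]

\item[(c)] \emph{Local smoothing for waves.} For $4\le p<\infty$ and $s>\frac12-\frac2p$, the theorem of Guth--Wang--Zhang \cite{GWZ} gives
\[
 \|e^{it\sqrt H}f\|_{L^p([1,2]\times\Omega)}\le C\|(1+H)^{s/2}f\|_{L^p(\Omega)}.
\]

\item[(d)] \emph{Time decay.} For $2\le p<\infty$ we have $\|e^{-itH}\|_{L^{p'}\to L^p}\le C|t|^{2/p-1}$. The Strichartz estimates of \cite{YZ,BMW} follow globally in time, for both boundary conditions and with no assumption on collinearity. The case $p=\infty$ is outside the reach of Corollary~\ref{cor:transfer}.
\end{enumerate}

\end{document}
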